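\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remarks}

\newcommand{\stU}{\mathsf{U}}
\newcommand{\stD}{\mathsf{D}}
\newcommand{\stL}{\mathsf{L}}
\newcommand{\stW}{\mathsf{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ph}{\varphi}

\title[Motzkin paths and weakly asymmetric exclusion]{Weighted Motzkin paths and large deviations of the weakly asymmetric exclusion process with slow boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derrida, Lebowitz and Speer computed the large deviation functional of the density in the steady state of the open symmetric exclusion process. Their formula has been extended to a weak driving field and, separately, to slow boundaries. We determine the functional when both are present, for every field and all reservoir densities in $(0,1)$, and we prove the large deviation principle. In fact we find the probability of every single configuration up to a subexponential factor. The answer is the maximum or the minimum of one explicit functional, according to the direction of the current. With slow boundaries, a strong field destroys convexity whatever the reservoir densities are.

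The proof writes the steady state as an enumerator of weighted bicolored Motzkin paths. Where this enumerator diverges, it is replaced by a signed counting of marked paths, from which only paths of one sign survive.
\end{abstract}

\maketitle

\section{Introduction}
In the \emph{open exclusion process}, each of the sites $1,\dots,N$ holds at most one particle. A particle jumps to an empty neighboring site at rate $1$ to the right and at rate $q$ to the left. Particles are created and removed at site $1$ with rates $\alpha$ and $\gamma$, and at site $N$ with rates $\delta$ and $\beta$, respectively. A configuration is a word $\eta\in\{0,1\}^N$. Let $\mu_N$ be the stationary distribution.

For $q=1$, Derrida, Lebowitz and Speer \cite{DLS1} found that a density profile $\rho$ has probability about $e^{-NI(\rho)}$, where $I$ is a nonlocal functional given by a variational problem. Two perturbations remain visible on the diffusive scale. One is a \emph{weak field}, with $1-q$ of order $1/N$. The other is a \emph{slow} (or Robin) boundary, with rates of order $1/N$. Each has been treated in the absence of the other. The goal of this paper is to solve the problem with both.

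\subsection{Backgrounds}
For $q=1$ and boundary rates of order one (the Dirichlet case), Bertini, De Sole, Gabrielli, Jona-Lasinio and Landim \cite{B03} recovered $I$ as the quasi-potential of the dynamics. Bodineau and Giacomin \cite{BG} and Farfan \cite{Far} showed, for symmetric processes, that the quasi-potential governs the large deviations of $\mu_N$.

For a weak field and Dirichlet boundaries, Enaud and Derrida \cite{ED} computed $I$ when the field and the reservoirs push in the same direction. The dynamical large deviation principle is proved in \cite{BLM}, and the quasi-potential is identified with their functional in \cite{BGL}. When a strong field opposes the reservoirs, Bertini et al.\ \cite{B10,B11} found that the maximum in the formula becomes a minimum, which may have several minimizers.

For slow boundaries and $q=1$, the functional is due to Derrida, Hirschberg and Sadhu \cite{DHS}; rigorous treatments through the dynamics are in \cite{BEL,FGLN}. For slow boundaries together with a field, we know of no formula, even a heuristic one. A fixed $q<1$ leads to a different functional \cite{DLS2,BZ,HY}, which we do not consider.

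\subsection{Main results}
Throughout, the five rates are positive and depend on $N$. We assume that they are bounded and that the following limits exist and are finite:
\begin{gather*}
\lambda=\lim N\log\frac1q,\qquad u_-=\lim\log\frac{\alpha}{\gamma},\qquad u_+=\lim\log\frac{\delta}{\beta},\\
r_-=\lim\frac1{N\alpha},\qquad r_+=\lim\frac1{N\beta}.
\end{gather*}
A boundary is slow if $r_\pm>0$ and of Dirichlet type if $r_\pm=0$. We exclude the equilibrium case $\lambda=0$, $u_-=u_+$, in which $\mu_N$ is within a factor $e^{o(N)}$ of a Bernoulli product measure by Lemma \ref{lem:stable}(i). Define $A_\pm\ge0$ and $\ph_\pm$ by
\begin{equation}\label{eqn:A}
\int_0^{A_\pm}\big(e^{-\lambda x}+e^{\lambda x\pm u_\pm}\big)\,dx=r_\pm,\qquad \ph_\pm=u_\pm\pm\lambda A_\pm,
\end{equation}
and put
\[
\bar p=\frac{\ph_+-\ph_-}{1+A_-+A_+}.
\]

\begin{defi}
If $\bar p$ lies in the closed interval with endpoints $0$ and $\lambda$, the parameters are \emph{uphill}, and $P$ denotes that interval. Otherwise they are \emph{downhill}, and $P$ denotes the closure of the component of its complement that contains $\bar p$. A Lipschitz function $\ph$ on $[0,1]$ is \emph{admissible} if
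\[
\ph'\in P\ \text{ a.e.},\qquad \ph(0)-\ph_-\in A_-P,\qquad \ph_+-\ph(1)\in A_+P .
\]
\end{defi}

For Dirichlet boundaries, the interior of the uphill range is where the current flows toward the denser reservoir.

Let $\cP$ be the set of measurable functions $\rho:[0,1]\to[0,1]$, identified when equal a.e. It is compact for the metric $\max_x|\int_0^x(\rho-\tilde\rho)|$. For a word $\eta$ of length $N$, let $\rho_\eta\in\cP$ take the value $\eta_i$ on $(\frac{i-1}N,\frac iN]$. Write $s(z)=z\log z+(1-z)\log(1-z)$ and
\[
S(p)=\frac{p\log|p|+(\lambda-p)\log|\lambda-p|}{\lambda},
\]
with $S(p)=1+\log|p|$ if $\lambda=0$. The boundaries contribute the functions
\[
\Lambda_-(\theta)=\int_0^{A_-}\log\frac{|1-e^{\theta-\ph_--\lambda x}|}{1+e^{\theta-\lambda x}}\,dx,\qquad
\Lambda_+(\theta)=\int_0^{A_+}\log\frac{|1-e^{\ph_+-\theta-\lambda x}|}{1+e^{-\theta-\lambda x}}\,dx .
\]
Finally, let
\begin{equation}\label{eqn:H}
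H(\rho,\ph)=\int_0^1\Big(S(\ph')-\rho\ph-\log(1+e^{-\ph})\Big)dx+\Lambda_-(\ph(0))+\Lambda_+(\ph(1)).
\end{equation}

Our main results give the weight of each configuration in terms of $H$.

\begin{thm}\label{thm:down}
For downhill parameters, let $\cH(\rho)$ be the maximum of $H(\rho,\ph)$ over the admissible $\ph$. Then $\cH$ is continuous on $\cP$ and, uniformly in $\eta\in\{0,1\}^N$,
\begin{equation}\label{eqn:main}
\frac1N\log\mu_N(\eta)=C_0-\cH(\rho_\eta)+o(1),\qquad C_0=\min_{\rho\in\cP}\Big(\int_0^1 s(\rho)\,dx+\cH(\rho)\Big).
\end{equation}
\end{thm}

\begin{thm}\label{thm:up}
For uphill parameters, the same conclusion holds with $\cH(\rho)$ the infimum of $H(\rho,\ph)$ over the admissible $\ph$.
\end{thm}

\begin{cor}\label{cor:LDP}
Under $\mu_N$, the profile $\rho_\eta$ satisfies the large deviation principle on $\cP$ with speed $N$ and rate function
\[
I(\rho)=\int_0^1 s(\rho)\,dx+\cH(\rho)-C_0 .
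\]
\end{cor}

\begin{cor}\label{cor:convex}
\leavevmode
\begin{enumerate}
\item[(i)] For downhill parameters, $I$ is convex. This includes Dirichlet boundaries with $u_->u_+$ and any $\lambda\ge0$.
\item[(ii)] Fix any $u_-,u_+$ and any $r_-,r_+>0$. For all sufficiently large $\lambda$, the parameters are uphill and $I$ is not convex.
\end{enumerate}
\end{cor}

\begin{rem}
For $\lambda=0$, the substitution $F=e^\ph/(1+e^\ph)$ turns $I$ into the functional of \cite{DLS1,DHS}. For $r_\pm=0$ it is the functional of \cite{ED,BGL,B10,B11}. In these two cases the formula is not new; what we add is a direct proof and the estimate \eqref{eqn:main} for single configurations. For $\lambda\ne0$ with at least one slow boundary, both the formula and the large deviation principle are new, as far as we know.
\end{rem}

\subsection{The method}
Our argument resembles the approach of Eu, Fu, Hsu and Liao \cite{EFHL} to signed countings of permutations. They work with bicolored Motzkin paths whose weights come from operators satisfying $DU-qUD=1$. They move a signed sum onto such paths, remove the paths that cancel, and recognize the survivors, which all have one sign. Here the same operators describe $\mu_N$. The path sum converges for downhill parameters, and for uphill parameters it has to be read as a signed sum. The unwanted terms are then removed by taking a residue, rather than by an involution.

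For one special choice of the boundary rates, known as Liggett's condition, our path model is the representation of Enaud and Derrida \cite{ED}, in the form given by Barraquand and Le Doussal \cite{BLD}. Its continuation beyond convergence is due to Bryc \cite{Bryc}, and is used in \cite{SY}. We add two ingredients. The first is a family of weights on the two ends of a path that accounts for slow boundaries. The second is a rounding argument, which reduces arbitrary rates to that family.

Section 2 sets up the paths, the signed counting and the rounding. Sections 3 and 4 prove Theorems \ref{thm:down} and \ref{thm:up}, and Section 5 deduces the corollaries.

\section{The steady state and weighted Motzkin paths}

We use the matrix ansatz in the following form \cite{DEHP}.

\begin{thm}[Derrida, Evans, Hakim, Pasquier]\label{thm:DEHP}
Let $w$ be a real function on the words of lengths $N-1$ and $N$. Suppose that
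\begin{gather}
w(\zeta10\zeta')-q\,w(\zeta01\zeta')=w(\zeta1\zeta')+w(\zeta0\zeta'),\label{eqn:bulk}\\
\alpha w(0\zeta)-\gamma w(1\zeta)=w(\zeta),\qquad \beta w(\zeta1)-\delta w(\zeta0)=w(\zeta)\label{eqn:ends}
\end{gather}
for all words $\zeta,\zeta'$ of appropriate lengths. Then the restriction of $w$ to $\{0,1\}^N$ solves the balance equations of the process, and so is a multiple of $\mu_N$.
\end{thm}

\subsection{Bicolored Motzkin paths}
Our paths consist of up steps $\stU$, down steps $\stD$, and level steps of two colors $\stL$ and $\stW$. They may start and end at any integer height. A path of length $N$ is \emph{positive} if its heights $n_0,\dots,n_N$ are all at least $1$. Its \emph{type} is the word $\eta$ obtained by writing $1$ for $\stU,\stL$ and $0$ for $\stD,\stW$. Thus a path of type $\eta$ is specified by $n_0$ and a word $\xi\in\{0,1\}^N$, through
\begin{equation}\label{eqn:xi}
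n_i-n_{i-1}=\eta_i-\xi_i .
\end{equation}

Write $[n]=1+q+\dots+q^{n-1}$. For positive integers $m_\pm$ and positive reals $c_\pm$, consider the boundary rates
\begin{equation}\label{eqn:rates}
\alpha=\frac1{(1+c_-)[m_-]},\quad \gamma=c_-q^{m_-}\alpha,\quad
\beta=\frac1{(1+c_+)[m_+]},\quad \delta=c_+q^{m_+}\beta .
\end{equation}
Liggett's condition is the case $m_\pm=1$. Put $M=N+m_-+m_+-1$, and define positive numbers $f_n^\pm$ by
\begin{equation}\label{eqn:f}
f^\pm(t)=\sum_{n\ge0}f_n^\pm t^n=\prod_{j=0}^{m_\pm-1}\frac{1+q^jt}{1-c_\pm q^jt}.
\end{equation}

\begin{pro}\label{pro:paths}
Assume \eqref{eqn:rates} and $c_-c_+\max(1,q)^{M}<1$. Then $\mu_N(\eta)$ is proportional to
\begin{equation}\label{eqn:w}
w(\eta)=\sum f^-_{n_0}\,f^+_{n_N}\prod_{i=0}^N[n_i],
\end{equation}
where the sum is over the positive paths of type $\eta$.
\end{pro}

\begin{proof}
Up to a polynomial factor in $n$, the coefficient $f_n^\pm$ is at most $(c_\pm\max(1,q)^{m_\pm-1})^n$. Hence the sum converges for words of length at most $N$. We check the hypotheses of Theorem \ref{thm:DEHP}. Note that $[0]=0$.

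Consider two consecutive steps leading from height $n\ge1$ to height $n+1$, $n$ or $n-1$. The total weight of their middle vertex is, respectively,
\[
\begin{array}{llll}
{[n+1]},&[n+1]+[n],&[n]&\text{for the type }10,\\
{[n]},&[n]+[n-1],&[n-1]&\text{for the type }01.
\end{array}
\]
Since $[k+1]-q[k]=1$, the first row minus $q$ times the second is $1,2,1$. These are the numbers of single steps with the same endpoints, which proves \eqref{eqn:bulk}.

Summing over the first step, we see that the first relation in \eqref{eqn:ends} follows from
\[
\alpha\big([n]f^-_n+[n+1]f^-_{n+1}\big)-\gamma\big([n]f^-_n+[n-1]f^-_{n-1}\big)=f^-_n\qquad(n\ge1).
\]
Let $D$ be the $q$-derivative, $Dt^n=[n]t^{n-1}$. The identity above is the coefficient of $t^n$ in $(1+t)(\alpha-\gamma t)Df^-=f^-$. For $q\neq1$, the product \eqref{eqn:f} gives
\[
Df^-(t)=\frac{f^-(t)-f^-(qt)}{(1-q)t}=\frac{(1+c_-)[m_-]}{(1+t)(1-c_-q^{m_-}t)}\,f^-(t),
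\]
which is the required equation. The case $q=1$ follows by continuity. The second relation in \eqref{eqn:ends} is obtained by reading the paths backward.
\end{proof}

If $U$ denotes multiplication by $t$, then appending a hole or a particle to the type amounts to applying $D+UD$ or $UD+UUD$. These take the place of the operators $D+UDU$ and $D+DUU$ in \cite{EFHL}.

\subsection{A signed counting}
Let $q<1$. Partial fractions give, for $n\ge1$,
\begin{equation}\label{eqn:b}
f_n^\pm=\sum_{j=0}^{m_\pm-1}b_j^\pm\,(c_\pm q^j)^n,\qquad
b_j^\pm=\frac{\prod_{0\le i<m_\pm}(1+q^{i-j}/c_\pm)}{\prod_{0\le i<m_\pm,\ i\ne j}(1-q^{i-j})}.
\end{equation}
The sign of $b_j^\pm$ is $(-1)^j$.

\begin{pro}\label{pro:signed}
Assume \eqref{eqn:rates}, $q<1$, and $c_-c_+=q^{-K}$ for an integer $K$ with $0\le K\le M$. Then $\mu_N(\eta)$ is proportional to
\begin{equation}\label{eqn:mixture}
\hat w(\eta)=\sum\big|b^-_{k_0}\,b^+_{K-k_{N+1}}\big|\prod_{i=1}^N z_i^{-\eta_i}(1+z_i),\qquad z_i=c_-q^{k_i}.
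\end{equation}
The sum is over the integer sequences $k_0,\dots,k_{N+1}$ with increments in $\{0,1\}$ such that $0\le k_0<m_-$ and $0\le K-k_{N+1}<m_+$.
\end{pro}

\begin{proof}
First regard $c_+$ as a variable in $(0,1/c_-)$, so that Proposition \ref{pro:paths} applies. Each positive path is obtained uniquely by raising a path with heights $h_0,\dots,h_N$ and $\min h_i=0$ by some $n\ge1$.

A \emph{marked path} consists of such a path of minimum $0$, a set $E\subseteq\{0,\dots,N\}$ of marked vertices, and two indices $0\le j_\pm<m_\pm$. Its \emph{degree} is $k=j_-+j_++|E|$, and its weight is
\[
(-1)^{|E|}\,b^-_{j_-}b^+_{j_+}\,(c_-q^{j_-})^{h_0}(c_+q^{j_+})^{h_N}\prod_{i\in E}q^{h_i}.
\]
The sign of this weight is $(-1)^k$. Let $w_k(\eta)$ be the total weight of the marked paths of type $\eta$ and degree $k$. In \eqref{eqn:w}, use \eqref{eqn:b}, expand each factor $(1-q)[n+h_i]=1-q^{n+h_i}$, and sum over $n$. This gives
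\begin{equation}\label{eqn:signed}
(1-q)^{N+1}w(\eta)=\sum_{k=0}^{M}\frac{c_-c_+q^k}{1-c_-c_+q^k}\,w_k(\eta).
\end{equation}
The right-hand side is rational in $c_+$, and so are the rates. Hence it solves the balance equations identically in $c_+$. Multiply by $1-c_-c_+q^K$ and let $c_+\to q^{-K}/c_-$. Only the marked paths of degree $K$ survive. They exist and have a common sign, so $\mu_N$ is proportional to $|w_K|$.

For a marked path of degree $K$, put $k_i=j_-+|E\cap\{0,\dots,i-1\}|$ for $0\le i\le N+1$. This identifies the triples $(j_-,E,j_+)$ with the sequences in \eqref{eqn:mixture}. Since $c_+q^{j_+}=1/z_{N+1}$, we have
\[
(c_-q^{j_-})^{h_0}(c_+q^{j_+})^{h_N}\prod_{i\in E}q^{h_i}
=z_0^{h_0}z_{N+1}^{-h_N}\prod_{i=0}^N\Big(\frac{z_{i+1}}{z_i}\Big)^{h_i}
=\prod_{i=1}^Nz_i^{\xi_i-\eta_i}.
\]
Summing over $\xi\in\{0,1\}^N$ yields \eqref{eqn:mixture}.
\end{proof}

It is known that for $c_-c_+=q^{-K}$ the matrix ansatz has finite-dimensional representations \cite{MS}, and that $\mu_N$ is a mixture of shock measures \cite{Sch}. The point of \eqref{eqn:mixture} is that the slowness of the boundaries enters only through two explicit positive end weights.

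\begin{exa}
Let $N=m_\pm=K=1$ and $c_-=c$. Then $k_0=0$, $k_2=1$ and $k_1\in\{0,1\}$. Hence
\[
\frac{\mu_1(1)}{\mu_1(0)}=\frac{(1+\frac1c)+(1+\frac1{cq})}{(1+c)+(1+cq)},
\]
which agrees with the direct value $(\alpha+\delta)/(\beta+\gamma)$.
\end{exa}

\subsection{Linking general rates to the paths}
The enumeration of staircase tableaux provides the following facts \cite{CW,CSSW}. The degree bounds hold because a tableau has at most one $\alpha$ or $\gamma$ in each column, and at most one $\beta$ or $\delta$ in each row.

\begin{thm}[Corteel, Williams; Corteel, Stanley, Stanton, Williams]\label{thm:CW}
The probability $\mu_N(\eta)$ is proportional to a polynomial $T_\eta(\alpha,\beta,\gamma,\delta,q)$ with nonnegative coefficients. Its degree is at most $N$ in $(\alpha,\gamma)$, at most $N$ in $(\beta,\delta)$, and at most $N^2$ in $q$. At $q=1$,
\[
\sum_\eta T_\eta=\prod_{j=0}^{N-1}\big(\alpha+\beta+\gamma+\delta+j(\alpha+\gamma)(\beta+\delta)\big).
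\]
\end{thm}

\begin{lem}\label{lem:stable}
The following hold uniformly in $\eta$.
\begin{enumerate}
\item[(i)] Suppose that the logarithm of each boundary rate changes by at most $\varepsilon$, and $\log q$ by at most $\varepsilon/N$. Then $\log T_\eta$ changes by at most $3\varepsilon N$, and $\log\mu_N(\eta)$ by at most $6\varepsilon N$.
\item[(ii)] Under our standing assumptions, suppose that $\alpha\ge N^{-1/2}$. If $\alpha$ and $\gamma$ are multiplied by a common factor that is bounded away from $0$ and $\infty$, then $\log\mu_N(\eta)$ changes by $O(N/\log N)$. The same holds for $\beta$ and $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the degree bounds and the nonnegativity of the coefficients.

For (ii), scale $(\alpha,\gamma)$ so that $\alpha+\gamma=e^z$, and let $\Gamma(z)=\log T_\eta-Nz$. By Theorem \ref{thm:CW}, $\Gamma$ is convex and nonincreasing. Put $\kappa=\beta+\delta$. By (i), $T_\eta$ is within a factor $e^{O(N)}$ of its value at $q=1$, $\alpha=\gamma=e^z/2$, $\beta=\delta=\kappa/2$. At these rates $\mu_N$ is uniform. Therefore
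\[
\Gamma(z)=N\log\kappa+\sum_{j=0}^{N-1}\log(\kappa^{-1}+e^{-z}+j)+O(N)=N\log(\kappa N)+O(N)
\]
for $-\log N\le z\le O(1)$, because $\kappa^{-1}$ is bounded below and is $O(N)$. For $-\frac23\log N\le z\le O(1)$, convexity now gives
\[
|\Gamma'(z)|\le\frac{\Gamma(-\log N)-\Gamma(z)}{z+\log N}=O\Big(\frac N{\log N}\Big).
\]
The term $Nz$ does not depend on $\eta$ and cancels in $\mu_N$.
\end{proof}

\begin{pro}\label{pro:round}
There are positive integers $m_\pm$, with $m_\pm/N\to A_\pm$, that have the following property. For any sequences $c_\pm\to e^{\pm\ph_\pm}$, replacing $q$ by $e^{-\lambda/N}$ and the boundary rates by \eqref{eqn:rates} changes $\log\mu_N(\eta)$ by $o(N)$, uniformly in $\eta$.
\end{pro}

\begin{proof}
The change of $q$ is covered by Lemma \ref{lem:stable}(i). We treat the left boundary, the right one being analogous. Let $\tilde\alpha,\tilde\gamma$ be the new rates. Whenever $m_-/N\to A_-$, we have $\tilde\gamma/\tilde\alpha\to e^{-\ph_--\lambda A_-}=e^{-u_-}$.

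If $A_->0$, take $m_-=\lceil A_-N\rceil$. By \eqref{eqn:A},
\[
\frac1{N\tilde\alpha}\to(1+e^{-\ph_-})\int_0^{A_-}e^{-\lambda x}dx=r_- .
\]
So $\tilde\alpha/\alpha$ and $\tilde\gamma/\gamma$ tend to $1$, and Lemma \ref{lem:stable}(i) applies.

If $A_-=0$, put $\ell=1/((1+e^{-u_-})\alpha)$ and $m_-=\lceil\ell\rceil=o(N)$. Both $\tilde\alpha/\alpha$ and $\tilde\gamma/\gamma$ equal $(1+o(1))\,\ell/m_-$. The factor $\ell/m_-\le1$ is bounded away from $0$, and it is $1+O(N^{-1/2})$ when $\alpha<N^{-1/2}$. The two parts of Lemma \ref{lem:stable} cover both possibilities.
\end{proof}

From now on, $q=e^{-\lambda/N}$ and the boundary rates are those of Proposition \ref{pro:round}. We need two more reductions.

The first is the exchange of particles and holes, followed by division of all rates by $q$. It changes the signs of $\lambda$, $u_\pm$, $\ph_\pm$ and $\bar p$, and preserves $A_\pm$. The new functional at $(1-\rho,-\ph)$ equals $H(\rho,\ph)$ plus a constant. Hence we may assume
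\begin{equation}\label{eqn:cases}
\bar p<\min(0,\lambda)\ \text{ in Theorem \ref{thm:down}},\qquad \lambda>0\ \text{ in Theorem \ref{thm:up}}.
\end{equation}

The second uses Mogulskii's theorem \cite[Theorem 5.1.2]{DZ}: under the uniform measure on $\{0,1\}^N$, the profile $\rho_\eta$ satisfies the large deviation principle with rate function $\log2+\int_0^1s(\rho)\,dx$.

\begin{lem}\label{lem:reduce}
Let $w_N$ be a positive multiple of $\mu_N$, and let $\cH$ be a real function on $\cP$. Suppose that $\frac1N\log w_N(\eta_N)\to-\cH(\rho)$ whenever $\rho_{\eta_N}\to\rho$. Then $\cH$ is continuous and \eqref{eqn:main} holds.
\end{lem}

\begin{proof}
Every profile is a limit of configurations, so the hypothesis also holds along subsequences. Let $\rho_k\to\rho$. Choose increasing $N_k$ and words $\eta_{N_k}$ whose profiles are within $1/k$ of $\rho_k$ and which satisfy $|\frac1{N_k}\log w_{N_k}(\eta_{N_k})+\cH(\rho_k)|\le1/k$. It follows that $\cH(\rho_k)\to\cH(\rho)$.

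By compactness, $\frac1N\log w_N(\eta)+\cH(\rho_\eta)\to0$ uniformly in $\eta$. Varadhan's lemma \cite[Theorem 4.3.1]{DZ} then gives $\frac1N\log\sum_\eta w_N(\eta)\to-C_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:down}}
Write $\lambda_*=\min(0,\lambda)$, so that $\bar p<\lambda_*$ and $P=(-\infty,\lambda_*]$. Take $c_\pm=e^{\pm\ph_\pm}$. The inequality $\bar p<\lambda_*$ implies the convergence condition of Proposition \ref{pro:paths} for large $N$.

Let $V(y)=\log\int_0^ye^{-\lambda x}dx$ for $y>0$. The ratio $[n]/e^{V(n/N)}$ does not depend on $n$, so $\mu_N$ is proportional to
\begin{equation}\label{eqn:wN}
w_N(\eta)=\sum f^-_{n_0}f^+_{n_N}\exp\sum_{i=0}^NV(n_i/N),
\end{equation}
summed over the positive paths of type $\eta$.

The derivative $V'(y)=\lambda/(e^{\lambda y}-1)$, read as $1/y$ when $\lambda=0$, decreases from $\infty$ to $-\lambda_*\ge0$. Maximizing over $y$, we find that
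\begin{equation}\label{eqn:legendre}
V(y)+py\le-S(p)\qquad(y>0,\ p<\lambda_*).
\end{equation}
Equality holds when $p=-V'(y)$, and then $S'(p)=-y$. In particular, $S$ is concave on $P$.

If $A_->0$, then for $\theta<\ph_-+\lambda_*A_-$ we have
\[
-\Lambda_-'(\theta)=\int_0^{A_-}\Big(\frac1{1+e^{\lambda x-\theta}}+\frac1{e^{\ph_-+\lambda x-\theta}-1}\Big)dx .
\]
This increases from $0$ to $\infty$; let $\psi_-$ be its inverse function. Similarly, if $A_+>0$, then $\Lambda_+'$ decreases from $\infty$ to $0$ on $\theta>\ph_+-\lambda_*A_+$; let $\psi_+$ be its inverse. Thus $\Lambda_\pm$ are concave on these half-lines. If $A_\pm=0$, let $\psi_\pm$ be the constant $\ph_\pm$. In all cases
\begin{equation}\label{eqn:psi}
\psi_-(y)\le\ph_-+\lambda_*A_-,\qquad \psi_+(y)\ge\ph_+-\lambda_*A_+ ,
\end{equation}
and these bounds are the limits as $y\to\infty$.

\begin{lem}\label{lem:ends}
The end weights satisfy the following.
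\begin{enumerate}
\item[(i)] If $\theta<\ph_-+\lambda_*A_-$, then $\frac1N\log f^-(e^\theta)\to-\Lambda_-(\theta)$. If $\theta>\ph_+-\lambda_*A_+$, then $\frac1N\log f^+(e^{-\theta})\to-\Lambda_+(\theta)$.
\item[(ii)] If $n/N\to y>0$, then $\liminf\frac1N\log f^\pm_n\ge-\Lambda_\pm(\psi_\pm(y))\pm y\,\psi_\pm(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the convergence of Riemann sums in \eqref{eqn:f}. We prove (ii) for $f^-$, the other case being the same.

The series $(1-c_-t)f^-(t)$ has nonnegative coefficients, so $f^-_{n+1}\ge c_-f^-_n$. This gives $f_n^-\ge c_-^n$, which settles the case $A_-=0$.

Let $A_->0$, fix $\tilde y\in(0,y)$, and put $\theta=\psi_-(\tilde y)$. By \eqref{eqn:f}, the numbers $f_k^-e^{\theta k}/f^-(e^\theta)$ form the law of a sum of $2m_-$ independent Bernoulli and geometric variables. Their variances are bounded, and the mean of the sum is $N\tilde y+o(N)$. By Chebyshev's inequality, some $k=N\tilde y+o(N)$ has probability $e^{-o(N)}$. For this $k$,
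\[
\tfrac1N\log f^-_k=-\Lambda_-(\theta)-\tilde y\theta+o(1).
\]
Now use $f_n^-\ge c_-^{\,n-k}f_k^-$ and let $\tilde y\uparrow y$.
\end{proof}

The next lemma produces the shape $y$ of the dominant paths.

\begin{lem}\label{lem:BVP}
For each $\rho\in\cP$ there are Lipschitz functions $y>0$ and $\ph$ on $[0,1]$ such that
\begin{equation}\label{eqn:ODE}
\ph'=-V'(y),\qquad y'=\rho-\frac1{1+e^{\ph}}\quad\text{a.e.},
\end{equation}
with $\ph(0)=\psi_-(y(0))$ and $\ph(1)=\psi_+(y(1))$. This $\ph$ is admissible and maximizes $H(\rho,\cdot)$ among the admissible functions.
\end{lem}

\begin{proof}
Solve \eqref{eqn:ODE} with initial values $y(0)=\tau$ and $\ph(0)=\psi_-(\tau)$. Since $|y'|\le1$, the solution exists on $[0,1]$ for $\tau>1$. Let $(\tau_0,\infty)$, with $\tau_0\ge0$, be the largest such interval on which it exists with $y>0$. The mismatch $d(\tau)=\ph(1)-\psi_+(y(1))$ is continuous there.

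As $\tau\to\infty$, we have $y\to\infty$ and $\ph'\to\lambda_*$ uniformly. Hence
\[
d(\tau)\to\ph_--\ph_++\lambda_*(1+A_-+A_+)>0 .
\]
As $\tau\downarrow\tau_0$, the number $\varepsilon=\min y$ cannot stay bounded away from $0$. Otherwise a positive solution would exist for $\tau_0$, and hence for all nearby $\tau$. Since $y$ is $1$-Lipschitz and $V'$ is positive and decreasing,
\[
\ph(0)-\ph(1)=\int_0^1V'(y)\,dx\ge V(\varepsilon+\tfrac12)-V(\varepsilon).
\]
The right-hand side tends to $\infty$ as $\varepsilon\to0$. By \eqref{eqn:psi}, $d$ takes negative values, so it has a zero. The corresponding $\ph$ is admissible by \eqref{eqn:ODE} and \eqref{eqn:psi}.

Let $\ph+\chi$ be admissible. Every term of \eqref{eqn:H} is concave in $\ph$. By \eqref{eqn:legendre} and \eqref{eqn:ODE}, we have $S'(\ph')=-y$ and $-\rho+1/(1+e^\ph)=-y'$. Also $\Lambda_-'(\ph(0))=-y(0)$ if $A_->0$, while $\chi(0)=0$ if $A_-=0$. Likewise $\Lambda_+'(\ph(1))=y(1)$ or $\chi(1)=0$. Therefore
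\[
H(\rho,\ph+\chi)-H(\rho,\ph)\le-\int_0^1(y\chi'+y'\chi)\,dx-y(0)\chi(0)+y(1)\chi(1)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:down}]
Let $\eta=\eta_N$ satisfy $\rho_{\eta_N}\to\rho$, and take $y,\ph$ from Lemma \ref{lem:BVP}. By Lemma \ref{lem:reduce}, it suffices to show that $\frac1N\log w_N(\eta)\to-H(\rho,\ph)$.

\emph{Upper bound.} The derivative $\ph'$ is continuous and less than $\lambda_*$. For small $\varepsilon>0$, the same is true of the derivative of $\ph_\varepsilon(x)=\ph(x)+\varepsilon(2x-1)$. Put
\[
\theta_i=\ph_\varepsilon\Big(\frac i{N+1}\Big),\qquad p_i=N(\theta_{i+1}-\theta_i).
\]
Then $p_i<\lambda_*$ for $0\le i\le N$ when $N$ is large. By \eqref{eqn:legendre}, summation by parts and \eqref{eqn:xi}, every positive path of type $\eta$ satisfies
\[
\sum_{i=0}^NV(n_i/N)\le-\sum_{i=0}^NS(p_i)+\theta_0n_0-\theta_{N+1}n_N+\sum_{i=1}^N\theta_i(\eta_i-\xi_i).
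\]
In \eqref{eqn:wN}, bound $f^+_{n_N}e^{-\theta_{N+1}n_N}$ by $f^+(e^{-\theta_{N+1}})$, and sum over all $n_0$ and $\xi$. We obtain
\[
w_N(\eta)\le f^-(e^{\theta_0})\,f^+(e^{-\theta_{N+1}})\prod_{i=0}^Ne^{-S(p_i)}\prod_{i=1}^Ne^{\theta_i\eta_i}(1+e^{-\theta_i}).
\]
By \eqref{eqn:psi}, Lemma \ref{lem:ends}(i) applies at both ends. Hence $\limsup\frac1N\log w_N(\eta)\le-H(\rho,\ph_\varepsilon)$, and we let $\varepsilon\to0$.

\emph{Lower bound.} Let $\sigma=1/(1+e^\ph)$. By Mogulskii's theorem there are $\varepsilon_N\to0$ such that at least $\exp(-N\int s(\sigma)-o(N))$ words $\xi$ have $\rho_\xi$ within $\varepsilon_N$ of $\sigma$. Keep only the paths given by these words and $n_0=\lfloor Ny(0)\rfloor$. Since $y'=\rho-\sigma$, they satisfy $n_i/N=y(i/N)+o(1)$ uniformly, and so are positive for large $N$. By Lemma \ref{lem:ends}(ii),
\begin{multline*}
\liminf\tfrac1N\log w_N(\eta)\ge\int_0^1\big(V(y)-s(\sigma)\big)dx\\
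-\Lambda_-(\ph(0))-y(0)\ph(0)-\Lambda_+(\ph(1))+y(1)\ph(1).
\end{multline*}
We have $V(y)=-S(\ph')-\ph'y$ and $-s(\sigma)=\log(1+e^{-\ph})+(\rho-y')\ph$. The integral of $-(y\ph)'$ cancels the two boundary products, and the right-hand side becomes $-H(\rho,\ph)$.
\end{proof}

\section{Proof of Theorem \ref{thm:up}}
By \eqref{eqn:cases}, we have $\lambda>0$ and $0\le\bar p\le\lambda$, so $P=[0,\lambda]$. On this interval $S(p)=s(p/\lambda)+\log\lambda$ is convex. Put
\[
K=\min\big(\lfloor N(\ph_+-\ph_-)/\lambda\rfloor,\ M\big),\qquad c_-=e^{-\ph_-},\qquad c_+=q^{-K}/c_- .
\]
Then $\lambda K/N\to\ph_+-\ph_-$ and $c_+\to e^{\ph_+}$. Propositions \ref{pro:round} and \ref{pro:signed} both apply. For a sequence in \eqref{eqn:mixture}, write
\[
\theta_i=-\log z_i=\ph_-+\lambda k_i/N .
\]

\begin{lem}\label{lem:residue}
Uniformly over the sequences in \eqref{eqn:mixture},
\[
\tfrac1N\log|b^-_{k_0}|=-\Lambda_-(\theta_0)+o(1),\qquad
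\tfrac1N\log|b^+_{K-k_{N+1}}|=-\Lambda_+(\theta_{N+1})+o(1).
\]
\end{lem}

\begin{proof}
By \eqref{eqn:b},
\[
|b^-_{k_0}|=\prod_{0\le i<m_-}\big(1+e^{\theta_0-\lambda i/N}\big)\Big/\prod_{0\le i<m_-,\ i\ne k_0}\big|1-e^{\theta_0-\ph_--\lambda i/N}\big| .
\]
Thus $\frac1N\log|b^-_{k_0}|$ is a Riemann sum for $-\Lambda_-(\theta_0)$, with the singular point omitted. The singularity causes no difficulty. Indeed, the functions $\log|1-e^{\pm\lambda x}|$ are monotone for $x>0$ and have a logarithmic singularity at $0$. Hence, uniformly for $j=O(N)$,
\[
\frac1N\sum_{i=1}^j\log|1-e^{\pm\lambda i/N}|=\int_0^{j/N}\log|1-e^{\pm\lambda x}|\,dx+O\Big(\frac{\log N}N\Big).
\]
The second estimate is proved in the same way, using $c_+q^{K-k_{N+1}}=e^{\theta_{N+1}}$ and the continuity of $\Lambda_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up}]
Let $\eta=\eta_N$ satisfy $\rho_{\eta_N}\to\rho$. By Lemma \ref{lem:reduce}, applied to $\lambda^{-N}\hat w$, it suffices to prove that
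\begin{equation}\label{eqn:goal}
\tfrac1N\log\hat w(\eta)\to\log\lambda-\inf_\ph H(\rho,\ph).
\end{equation}

Fix a positive integer $\ell$, and put $i_a=\lfloor a(N+1)/\ell\rfloor$ for $0\le a\le\ell$. Group the sequences in \eqref{eqn:mixture} into classes according to the values $k_{i_0},\dots,k_{i_\ell}$. There are at most $(K+1)^{\ell+1}$ classes. Let $\mathcal A_\ell$ be the set of admissible functions that are linear on each interval $[\frac{a-1}\ell,\frac a\ell]$.

Choose a class for each $N$, and pass to a subsequence along which every $\theta_{i_a}$ converges. The limits are the values $\ph(a/\ell)$ of some $\ph\in\mathcal A_\ell$. By Stirling's formula, the size of the class is
\[
\prod_{a=1}^\ell\binom{i_a-i_{a-1}}{k_{i_a}-k_{i_{a-1}}}=\exp\Big(N\log\lambda-N\int_0^1S(\ph')\,dx+o(N)\Big).
\]
Each member of the class satisfies $|\theta_i-\ph(i/N)|\le\lambda/\ell+o(1)$. The logarithm of the $i$th factor in \eqref{eqn:mixture} is $\theta_i\eta_i+\log(1+e^{-\theta_i})$, which is $1$-Lipschitz in $\theta_i$. With Lemma \ref{lem:residue}, it follows that the class contributes
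\begin{equation}\label{eqn:class}
\exp N\big(\log\lambda-H(\rho,\ph)+O(1/\ell)+o(1)\big)
\end{equation}
to $\hat w(\eta)$, where the $O(1/\ell)$ term is at most $\lambda/\ell$ in absolute value.

Conversely, every $\ph\in\mathcal A_\ell$ arises in this way along the full sequence. A class is specified by the $\ell+2$ nonnegative integers
\[
k_0,\qquad k_{i_a}-k_{i_{a-1}}\quad(1\le a\le\ell),\qquad K-k_{N+1}.
\]
Their sum must be $K$, and they are bounded by $m_--1$, $i_a-i_{a-1}$ and $m_+-1$, respectively. These bounds add up to $M\ge K$. We may therefore round the values prescribed by $\ph$ to integers within the bounds, and then restore the sum $K$ by changes of total size $o(N)$.

Since the number of classes is polynomial in $N$, \eqref{eqn:class} shows that the upper and lower limits of $\frac1N\log\hat w(\eta)$ are both within $\lambda/\ell$ of $\log\lambda-\min_{\mathcal A_\ell}H(\rho,\cdot)$.

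Finally, the linear interpolation of an admissible $\ph$ at the points $a/\ell$ belongs to $\mathcal A_\ell$. It has the same endpoint values, and by Jensen's inequality it does not increase $\int S(\ph')$. It changes the other terms of $H$ by at most $\lambda/\ell$. Letting $\ell\to\infty$ proves \eqref{eqn:goal}.
\end{proof}

\section{Large deviations and the loss of convexity}

\begin{proof}[Proof of Corollary \ref{cor:LDP}]
By \eqref{eqn:main}, the density of $\mu_N$ with respect to the uniform measure is $\exp N(\log2+C_0-\cH(\rho_\eta)+o(1))$, uniformly in $\eta$. Since $\cH$ is continuous on the compact space $\cP$, the result follows from Mogulskii's theorem and Varadhan's lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
(i) The function $s$ is convex, and $\cH$ is a maximum of affine functions of $\rho$. For Dirichlet boundaries, $\bar p=u_+-u_-$.

(ii) Let $\lambda\to\infty$. Evaluating the integral in \eqref{eqn:A} gives
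\[
1-e^{-\lambda A_\pm}+e^{\pm u_\pm}(e^{\lambda A_\pm}-1)=\lambda r_\pm .
\]
Hence $\lambda A_\pm=\log\lambda+O(1)$ and $\ph_\pm=\pm\log\lambda+O(1)$. In particular $0<\bar p<\lambda$ for large $\lambda$.

Every admissible $\ph$ takes its values in $[\ph_-,\ph_+]$ and satisfies $S(\ph')=\log\lambda+O(1)$. The substitution $x\mapsto x/\lambda$ shows that the two boundary terms of $H$ are $O(\lambda^{-1}\log^2\lambda)$. For the constant profile $\frac12$, we obtain
\[
H(\tfrac12,\ph)=\log\lambda-\int_0^1\log\big(2\cosh(\ph/2)\big)dx+O(1)\ge\tfrac12\log\lambda-O(1).
\]
For the constant profile $0$, take the admissible function $\ph(x)=\max(\ph_-,\,u_+-\lambda(1-x))$. It equals $\ph_-$ outside an interval of length $O(\lambda^{-1}\log\lambda)$, so $H(0,\ph)=O(1)$. For the constant profile $1$, the function $\ph(x)=\min(\ph_+,\,u_-+\lambda x)$ likewise gives $H(1,\ph)=O(1)$. Therefore
\[
I(\tfrac12)-\tfrac12\big(I(0)+I(1)\big)\ge\tfrac12\log\lambda-O(1),
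\]
which is positive for large $\lambda$.
\end{proof}

\section{Concluding remarks}
Our assumptions leave out boundary rates of order $o(1/N)$ and reservoirs of density $0$ or $1$. The latter include $\alpha=\beta=1$, $\gamma=\delta=0$, where $\mu_N$ counts permutations by weak excedances and crossings. In that case the paths start and end at height $1$, and the boundary value problem of Lemma \ref{lem:BVP} becomes singular at both ends.

The proofs do not use the dynamics. For slow boundaries and $\lambda\ne0$, we have not shown that $I$ coincides with the dynamical quasi-potential, although we expect this. It would also be of interest to find the smallest field at which $I$ ceases to be convex.

\end{document}
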